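\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage{amsthm, amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\udisc}{\mathbb{D}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\slgrp}{\mathrm{SL}}
\newcommand{\seq}{\mathcal{S}}
\newcommand{\ints}{\mathcal{I}}
\newcommand{\spn}{\mathfrak{s}}

\begin{document}

\title{Tame sets in Stein manifolds with the density property}
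\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Stein manifold of dimension at least two with the density property or the volume density property contains strongly tame sets, that weak and strong tameness agree there, and that tame sets have Oka complements. We also characterize Winkelmann's Rosay--Rudin spaces, and we construct tame sets in all smooth flexible affine varieties and all quasi-affine homogeneous spaces of dimension at least two.
\end{abstract}

\maketitle

\section{Introduction}

In 1988 Rosay and Rudin \cite{RR} singled out those discrete subsets of $\CC^n$, $n \geq 2$, which an automorphism carries onto $\NN \times \{0\}^{n-1}$, and called them \emph{tame}. Two intrinsic versions of this notion appeared in 2019. Throughout, manifolds are connected unless stated otherwise, a \emph{discrete set} is an infinite closed discrete subset, and $\Gamma$ is a subgroup of the holomorphic automorphism group $\aut(X)$.

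\begin{definition}[Winkelmann \cite{Win1}]
A discrete set $A \subset X$ is \emph{weakly $\Gamma$-tame} if, given an exhaustion function $\rho$ of $X$ and a function $\zeta \colon A \to \RR$, some $\Phi \in \Gamma$ satisfies $\rho \circ \Phi \geq \zeta$ on $A$.
\end{definition}

\begin{definition}[Andrist--Ugolini \cite{AU1}]
A discrete set $A \subset X$ is \emph{(strongly) $\Gamma$-tame} if each injection $A \to A$ is the restriction of an element of $\Gamma$.
\end{definition}

We omit $\Gamma$ when $\Gamma = \aut(X)$. A $\Gamma$-tame set is weakly $\Gamma$-tame, since an injection $A \to A$ can send each point as far out as we like.

The natural setting for these notions is the class of Stein manifolds with Varolin's \emph{density property} \cite{Var1}: the complete holomorphic vector fields generate a dense Lie subalgebra of all holomorphic vector fields. The \emph{volume density property} is the same condition for the vector fields that preserve a holomorphic volume form $\omega$. Andrist and Ugolini showed that any two tame sets in a Stein manifold with the density property are equivalent \cite[Proposition~2.4]{AU1}. They asked whether weak and strong tameness agree in such manifolds, and whether tame sets have Oka complements \cite[Section~7]{AU1}.

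Even the existence of tame sets has so far been established only class by class. The main theorem of \cite{AU2} gives a tame set in every affine homogeneous space of a linear algebraic group of dimension at least two. Winkelmann answered the two questions above for linear algebraic groups without characters \cite{Win2}. The strongest result on homogeneous spaces known to us is due to Dvorsky \cite{Dvo}, who answered them for $G/H$ with $G$ semisimple and $H$ reductive, except when the effective stabilizer is finite and non-trivial. These proofs compose finitely many explicit shears. Our main result needs no group structure and no shears.

\begin{theorem}\label{mainthm}
Let $X$ be a Stein manifold of dimension at least two with the density property or the volume density property, and let $\Gamma = \aut(X)$. In the second case $\Gamma$ may also be the group of volume preserving automorphisms. Then the following hold.
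\begin{enumerate}[label=\textup{(\alph*)}]
\item $X$ contains $\Gamma$-tame sets. In fact, for each exhaustion function $\rho$ there are numbers $r_m \nearrow \infty$ such that an infinite set $A \subset X$ is $\Gamma$-tame whenever
\begin{equation}\label{threshold}
\#\{x \in A : \rho(x) \leq r_m\} \leq m \quad \text{for all } m \geq 1.
\end{equation}
\item Every weakly $\Gamma$-tame set is $\Gamma$-tame.
\item Every injection between two $\Gamma$-tame sets extends to an element of $\Gamma$.
\item The union of a $\Gamma$-tame set and a finite set is $\Gamma$-tame. Every discrete set is the disjoint union of two $\Gamma$-tame sets.
\item If $A$ is $\Gamma$-tame or finite, then $X \setminus A$ is an Oka manifold.
\end{enumerate}
\end{theorem}

By Kaliman and Kutzschebauch \cite{KK}, a connected affine homogeneous space has the density property unless it is a line or a torus, and tori have the volume density property \cite{Var1}. Hence Theorem \ref{mainthm} applies to all the spaces mentioned above. It does not, however, recover the bound on the number of flows obtained in \cite{Dvo}.

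Winkelmann has axiomatized this kind of behaviour. We quote his definition and conjectures \cite[Definition~2.1 and Section~2.6]{Win3} in the form given in \cite[Section~1.1]{Dvo}.

\begin{definition}\label{def-RR}
A complex manifold $X$ is a \emph{Rosay--Rudin space}, or \emph{RR-space}, if there is a family $\mathcal{T}$ of discrete sets such that:
\begin{enumerate}[label=(RR\arabic*), leftmargin=4em]
\item injections between members of $\mathcal{T}$ extend to automorphisms;
\item $\mathcal{T}$ is invariant under $\aut(X)$;
\item for some $\rho$ and $r_m \nearrow \infty$, all infinite sets with \eqref{threshold} belong to $\mathcal{T}$;
\item some non-zero complete holomorphic vector field annihilates a non-constant holomorphic function.
\end{enumerate}
\end{definition}

He conjectured that a Stein manifold is an RR-space if and only if it has the density property. He also conjectured that every smooth affine variety of dimension at least two is an RR-space if it is \emph{flexible}, i.e.\ if its tangent spaces are spanned by the vector fields of algebraic $(\CC,+)$-actions.

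Let $\ints(X)$ be the set of \emph{first integrals}, by which we mean the holomorphic functions annihilated by some non-zero complete holomorphic vector field. We call $X$ \emph{$\ints$-convex} if the hull
\[
K^{\ints} = \{ x \in X : |f(x)| \leq \max_K |f| \text{ for all } f \in \ints(X) \}
\]
of each non-empty compact set $K$ is compact. An action is \emph{infinitely transitive} if it is transitive on $m$-tuples of distinct points for every $m$.

\begin{theorem}\label{thm-RR}
A non-compact complex manifold $X$ is an RR-space if and only if it is $\ints$-convex and $\aut(X)$ acts infinitely transitively. In this case $X$ is Stein and \textup{(a)--(e)} hold for $\Gamma = \aut(X)$.
\end{theorem}

\begin{cor}\label{cor-RR}
In dimension at least two, the following are RR-spaces:
\begin{enumerate}
\item Stein manifolds with the density property or the volume density property which satisfy \textup{(RR4)};
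\item connected affine homogeneous spaces of linear algebraic groups;
\item smooth flexible affine surfaces;
\item smooth flexible affine varieties with a non-trivial algebraic $\slgrp_2(\CC)$-action.
\end{enumerate}
\end{cor}

This does not settle the two conjectures in full. Section \ref{sec-misc} states exactly what remains.

For the mere existence of tame sets much less is needed. The next theorem removes the assumptions of algebraicity, affineness and commutation from \cite[Theorem~5.10]{AU1}.

\begin{theorem}\label{thm-shears}
Let $V, W$ be complete holomorphic vector fields on a complex manifold $X$, and let $f, g \in \hol(X)$ satisfy
\begin{equation}\label{pair}
Vf = Wg = 0, \qquad Vg \not\equiv 0, \qquad Wf \not\equiv 0.
\end{equation}
Then $X$ contains a tame set.
\end{theorem}

\begin{cor}\label{cor-shears}
Tame sets exist in
\begin{enumerate}
\item every smooth flexible affine variety of dimension at least two;
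\item every quotient $G/H$ of a connected linear algebraic group by an algebraic subgroup which carries two algebraically independent regular functions;
\item every complex manifold with a holomorphic $\slgrp_2(\CC)$-action that is non-trivial on holomorphic functions.
\end{enumerate}
In particular, a quasi-affine homogeneous space of a linear algebraic group contains a tame set if and only if its dimension is at least two.
\end{cor}

\bigskip

All our interpolating automorphisms are limits produced by one back-and-forth lemma, which is the content of Section \ref{sec-seq}. In Section \ref{sec-shears} we apply it to prove Theorem \ref{thm-shears}. Section \ref{sec-infinity} isolates a condition on $\Gamma$ which implies (a)--(d), and Section \ref{sec-oka} shows that it also implies (e). We verify this condition in Section \ref{sec-dp} to obtain Theorem \ref{mainthm}, and in Section \ref{sec-RR} to obtain Theorem \ref{thm-RR}.

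\bigskip

The following standard facts will be used without further comment.

\begin{remark}\label{facts}
\begin{enumerate}[leftmargin=*]
\item If $V$ is complete with flow $\varphi_t$, if $Vf = 0$ and if $h$ is entire, then the \emph{shear} $h(f)V$ is complete, with time-one map $x \mapsto \varphi_{h(f(x))}(x)$.
\item Let $V$ be a non-zero locally nilpotent derivation of a $\CC$-domain $R$ of finite transcendence degree $d$. Then $\ker V$ is algebraically closed in $R$ and has transcendence degree $d-1$. Moreover, $R \subset \operatorname{Frac}(\ker V)[s]$ for some $s \in R$; see \cite[Chapter~1]{Fre}.
\item For complete fields $V_1, \dots, V_N$ with flows $\varphi^j_t$, put
\begin{equation}\label{theta}
\theta(w) = \varphi^1_{w_1} \circ \dots \circ \varphi^N_{w_N}, \qquad w \in \CC^N.
\end{equation}
Let $c(z,t) \in \CC^N$ depend smoothly on $t \in [0,1]$ and on a parameter $z$. The \emph{Euler products}
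\[
\Psi_{k,z} = \theta\bigl(\tfrac1k c(z, \tfrac{k-1}{k})\bigr) \circ \dots \circ \theta\bigl(\tfrac1k c(z,0)\bigr)
\]
converge to the time-one map of the time dependent field $\sum_j c_j(z,t) V_j$. The convergence is uniform on compact sets of pairs $(z,x)$ for which the trajectory of $x$ exists on $[0,1]$; see \cite[Section~4.8]{For2}.
\end{enumerate}
\end{remark}

\section{The action on discrete sequences}\label{sec-seq}

Let $X$ be a non-compact complex manifold. Fix a complete Riemannian metric on $X$, with distance $d$. In the compact-open topology, $\aut(X)$ is a topological group \cite{Are} which admits a complete metric \cite[Lemma~5.1]{Win2}. The sets
\[
U(K, \varepsilon) = \{ u \in \aut(X) : d(ux, x) < \varepsilon \text{ for all } x \in K \}, \qquad K \text{ compact},
\]
form a basis of neighbourhoods of the identity. From now on, $\Gamma$ is a closed subgroup.

Let $\delta$ be a metric on the one-point compactification $\widehat X = X \cup \{\infty\}$. Denote by $\seq$ the set of injective sequences $a = (a_n)$ in $X$ which tend to $\infty$, with the metric
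\[
\delta(a, b) = \sup_n \delta(a_n, b_n).
\]
An automorphism of $X$ extends to a homeomorphism of $\widehat X$. This extension is uniformly continuous, and so it acts on $\seq$ by a homeomorphism.

\begin{definition}
Let $\mathcal{Z} \subset \seq$ be $\Gamma$-invariant. A sequence $a \in \mathcal{Z}$ is \emph{regular in $\mathcal{Z}$} if, for each neighbourhood $U$ of the identity in $\Gamma$, the closure $\overline{Ua}$ in $\mathcal{Z}$ is a neighbourhood of $a$ in $\mathcal{Z}$.
\end{definition}

The next lemma is the familiar two-sided argument behind Effros' theorem \cite{Eff} and the criteria for comeagre orbits of Polish groups; compare \cite{BMT}.

\begin{lemma}\label{backforth}
If $a$ and $b$ are regular in $\mathcal{Z}$ and $b \in \overline{\Gamma a}$, then $b \in \Gamma a$.
\end{lemma}

\begin{proof}
Since $\overline{U g a} = g \, \overline{(g^{-1} U g) a}$, all points of $\Gamma a \cup \Gamma b$ are regular. Fix a complete metric on $\Gamma$, and let $B_k(g)$ be the open ball of radius $2^{-k}$ around $g$. By regularity, $\overline{B_k(g) a}$ is a neighbourhood of $ga$, and $\overline{B_k(g) b}$ is a neighbourhood of $gb$.

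We construct $g_k, h_k \in \Gamma$ with
\begin{equation}\label{bf}
g_k a \in \overline{B_k(h_k) b}.
\end{equation}
Take $h_1 = \id$. Then $g_1$ exists because $b \in \overline{\Gamma a}$. Assume \eqref{bf}. As $\overline{B_k(g_k) a}$ is a neighbourhood of $g_k a$, there is $h_{k+1} \in B_k(h_k)$ with
\[
h_{k+1} b \in \overline{B_k(g_k) a}, \qquad \delta(h_{k+1} b, g_k a) < 1/k.
\]
As $\overline{B_{k+1}(h_{k+1}) b}$ is a neighbourhood of $h_{k+1} b$, it contains $g_{k+1} a$ for some $g_{k+1} \in B_k(g_k)$. This completes the induction.

Both sequences are Cauchy, and their limits $g, h \in \Gamma$ satisfy $g(a_n) = h(b_n)$ for all $n$. Hence $b = h^{-1} g a$.
\end{proof}

\section{Two shears and homogeneous spaces}\label{sec-shears}

\subsection{The construction}

We first move a single point along an orbit.

\begin{lemma}\label{onestep}
Let $V$ be complete with $Vf = 0$, and let $p, q$ lie on one orbit of $V$, with $\zeta_0 = f(p) \neq 0$. Let $S \subset X$ be such that $f(S)$ is locally finite in $\CC$ and omits $\zeta_0$. Then there are automorphisms $\Phi_N$ which send $p$ to $q$, fix $S$ pointwise, and converge to the identity locally uniformly on $\{|f| < |\zeta_0|\}$.
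\end{lemma}

\begin{proof}
Write $q = \varphi_t(p)$. Choose an entire function $P$ that vanishes on $f(S)$ and has $P(\zeta_0) = t$. Let $\Phi_N$ be the time-one map of $(f/\zeta_0)^N P(f) V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-shears}]
Put $X^* = \{ Vg \cdot Wf \neq 0\}$. Along the $V$-orbit of a point of $X^*$, the function $g$ is a non-constant entire function of time, and the orbit lies in $X^*$ except at a discrete set of times. The same is true for $W$ and $f$.

Starting from $p_1 \in X^*$ with $f(p_1) \neq 0$, we can therefore choose inductively
\begin{itemize}
\item $b_k, q_k \in X^*$ on the $V$-orbit of $p_k$,
\item $a_k$ on the $W$-orbit of $b_k$, and $p_{k+1} \in X^*$ on the $W$-orbit of $q_k$,
\end{itemize}
such that the two sequences
\[
|f(p_1)|, |f(a_1)|, |f(p_2)|, |f(a_2)|, \dots \qquad \text{and} \qquad |g(b_1)|, |g(q_1)|, |g(b_2)|, |g(q_2)|, \dots
\]
are positive and increase by more than $1$ at each step. In particular $(a_k) \in \seq$.

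For $j < k$ consider the chain
\[
a_j \xrightarrow{W} b_j \xrightarrow{V} q_j \xrightarrow{W} p_{j+1} \xrightarrow{V} q_{j+1} \xrightarrow{W} \cdots \xrightarrow{W} p_k \xrightarrow{V} b_k \xrightarrow{W} a_k.
\]
Its $V$-steps take place at the levels $f(p_i)$ with $j \leq i \leq k$. Its $W$-steps take place at the levels $g(a_j)$, $g(a_k)$ and $g(q_i)$ with $j \leq i < k$. All these levels have modulus greater than $j - 1$, and the respective function attains none of them on $S = \{a_i : i \neq j, k\}$. The sets $f(S)$ and $g(S)$ are locally finite.

Let $\Omega_j = \{ |f| < j-1, \ |g| < j-1 \}$. We apply Lemma \ref{onestep} to each step, running through the chain in either direction. For all $j \neq k$ this gives automorphisms $T^N_{jk}$ which send $a_j$ to $a_k$, fix each $a_i$ with $i \neq j,k$, and converge to the identity locally uniformly on $\Omega_{\min(j,k)}$ as $N \to \infty$.

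Let $B = \{a_2, a_4, a_6, \dots\}$, and let $\Gamma$ be the closed group of automorphisms that map $B$ onto itself. For even $j \neq k$ and odd $l > \max(j,k)$, the map $T^N_{lk} \circ T^N_{kj} \circ T^N_{jl}$ interchanges $a_j$ and $a_k$ and fixes the rest of $B$. Since the open sets $\Omega_j$ exhaust $X$, we conclude:
\begin{itemize}
\item[$(*)$] Every finitely supported permutation of $B$ is induced by an element of $\Gamma$. For each neighbourhood $U$ of the identity, this element can be taken in $U$ if the permutation fixes a certain finite set $B_U \subset B$ pointwise.
\end{itemize}

Let $\mathcal{Z} \subset \seq$ consist of the enumerations of $B$. A neighbourhood basis of an enumeration is obtained by prescribing its first $m$ terms, $m \geq 1$. Thus $(*)$ shows that every point of $\mathcal{Z}$ is regular in $\mathcal{Z}$ and has a dense orbit. By Lemma \ref{backforth}, every permutation of $B$ extends to an automorphism.

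Finally, let $A = \{a_4, a_8, a_{12}, \dots\}$. An injection $\ell \colon A \to A$ extends to a permutation of $B$, because $B \setminus A$ and $B \setminus \ell(A)$ are both infinite. Hence $A$ is tame.
\end{proof}

\subsection{Flexible varieties and homogeneous spaces}

\begin{proof}[Proof of Corollary \ref{cor-shears}]
In each case we find $V, W, f, g$ as in \eqref{pair}.

(1) Take two locally nilpotent derivations $V, W$ which are linearly independent at some point. Each kernel has transcendence degree $\dim X - 1$, so an inclusion between the kernels would make $V$ and $W$ proportional at a general point. Choose $f \in \ker V \setminus \ker W$ and $g \in \ker W \setminus \ker V$.

(2) Let $R = \CC[G/H]$, a rational $G$-module and a domain of transcendence degree $d \geq 2$. Let $N$ be the normal subgroup generated by the algebraic subgroups of $G$ isomorphic to $(\CC,+)$, and let $T$ be a maximal torus. Then $G = TN$. A $T$-eigenfunction in $R^N$ is $G$-semi-invariant, so it has no zeros and is determined by its weight up to a constant factor. Hence $R^N$ is the group algebra of a lattice $M$ of characters of $T$.

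If $M$ has rank at least two, take eigenfunctions $f, g \in R^N$ with independent weights. Suitable fields $V, W$ are then found in the Lie algebra of $T$.

If $M$ has rank one, then $R \neq R^N$. So there are a $T$-eigenfunction $s$ and a $(\CC,+)$-subgroup whose vector field $V$ satisfies $Vs \neq 0$. Let $f \in R^N$ be a non-constant eigenfunction. Choose a one-parameter subgroup of $T$ whose vector field $W$ satisfies $Wf = \beta f$ and $Ws = \alpha s$ with integers $\alpha$ and $\beta > 0$. Put $g = s^{\beta} f^{-\alpha}$.

If $M = 0$, then $R^N = \CC$. Take a $(\CC,+)$-subgroup whose field $V$ is non-zero on $R$. Since $d \geq 2$, there is a non-constant $f \in \ker V$, and the field $W$ of another $(\CC,+)$-subgroup has $Wf \neq 0$. The two kernels in $R$ are distinct, algebraically closed, and of the same transcendence degree. Hence there is $g \in \ker W \setminus \ker V$.

(3) By the Peter--Weyl theorem, the finite-dimensional submodules span a dense subspace of $\hol(X)$. So there is a non-trivial irreducible one. Let $f$ and $g$ be its highest and lowest weight vectors, and let $V$ and $W$ be the fields of the corresponding unipotent subgroups.

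For the last assertion, a tame set in one connected component is tame in the whole space, so (2) applies in dimension at least two. In smaller dimension there are finitely many components, each of them a point, $\CC$ or $\CC^*$. An automorphism fixing three points of a component fixes that component pointwise, which rules out tame sets.
\end{proof}

\section{Groups that are flexible at infinity}\label{sec-infinity}

In this section and the next, $X$ is a Stein manifold of dimension at least two. Let $\spn$ be the linear span of the complete holomorphic vector fields whose flows lie in the closed subgroup $\Gamma$.

\begin{definition}\label{def-flex}
The group $\Gamma$ is \emph{flexible at infinity} if:
\begin{enumerate}[label=(F\arabic*), leftmargin=3em]
\item For each finite $E \subset X$, the evaluation $\spn \to \bigoplus_{x \in E} T_x X$ is surjective.
\item For each compact $K \subset X$ there is a compact $K' \subset X$ with the following property. Given a finite set $E$, a point $p \notin K' \cup E$, a vector $v \in T_p X$ and $\varepsilon > 0$, some $\xi \in \spn$ satisfies $\xi(p) = v$, $\xi|_E = 0$, and $|\xi| < \varepsilon$ on $K$.
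\end{enumerate}
\end{definition}

\begin{theorem}\label{thm-flex}
If $\Gamma$ is flexible at infinity, then \textup{(a)--(e)} of Theorem \ref{mainthm} hold.
\end{theorem}

We assume until the end of Section \ref{sec-oka} that $\Gamma$ is flexible at infinity.

\subsection{Moving finitely many points}

The following lemma is a standard piece of Anders\'en--Lempert theory; for the density property see \cite{Var2}. Note that $K_U$ does not depend on the number of points.

\begin{lemma}\label{moving}
Let $x = (x_1, \dots, x_m)$ and $y = (y_1, \dots, y_m)$ denote tuples of distinct points, and let $U$ be a neighbourhood of the identity in $\Gamma$.
\begin{enumerate}
\item $Ux$ is a neighbourhood of $x$ in $X^m$, and $\Gamma$ is infinitely transitive.
\item There is a compact set $K_U$ such that $y \in Ux$ whenever, for each $i$, either $x_i = y_i$ or $x_i, y_i \notin K_U$.
\end{enumerate}
\end{lemma}

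\begin{proof}
(1) By (F1) there are complete fields with flows in $\Gamma$ whose values at $x$ form a basis of $T_x(X^m)$. With $\theta$ as in \eqref{theta}, the map $w \mapsto \theta(w) x$ is biholomorphic near $0$. This proves the first claim. The second follows because the space of tuples of distinct points is connected.

(2) Suppose $U \supset U(K, 3\varepsilon) \cap \Gamma$, and let $K_1$ be the closed $\varepsilon$-neighbourhood of $K$. Let $K_U$ be a compact $\hol(X)$-convex set containing the set $K_1'$ from (F2). Its complement is connected, since $X$ is Stein of dimension at least two. Hence there is a smooth path $\gamma(t)$ of tuples of distinct points from $x$ to $y$, such that each $\gamma_i$ is constant or avoids $K_U$.

For fixed $t_0$, a sum of fields given by (F2) yields $\xi \in \spn$ with
\[
\xi(\gamma_i(t_0)) = \dot\gamma_i(t_0) \ \text{ for all } i, \qquad |\xi| < \varepsilon \ \text{ on } K_1.
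\]
Adding a small combination of fields that form a basis at $\gamma(t_0)$, we obtain a smooth family $\xi_t$ with the same properties for $t$ near $t_0$. These properties are convex. A partition of unity in $t$ therefore gives such a family for all $t \in [0,1]$, within the span of finitely many complete fields with flows in $\Gamma$.

The flow of $\xi_t$ takes $x$ to $y$. It exists on $K$ up to time one and moves the points of $K$ by less than $\varepsilon$. Its Euler products $\Psi_k \in \Gamma$ thus lie in $U(K, 2\varepsilon)$ for large $k$, and $\Psi_k x \to y$. By (1) there are $v_k \to \id$ in $\Gamma$ with $v_k \Psi_k x = y$. For large $k$ we have $v_k \Psi_k \in U$.
\end{proof}

\subsection{Sparse sets}

The difficulty with infinite sets is that an automorphism which pushes some points out of a compact set may pull others in. We control this by compactness of $\widehat X$.

Fix a countable basis $\mathcal{U}$ of neighbourhoods of the identity in $\Gamma$. Fix also a countable family $\mathcal{C}$ of non-empty compact subsets of $\widehat X$ which contains a neighbourhood basis of every non-empty compact subset of $\widehat X$.

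\begin{definition}
A \emph{requirement} is a tuple $\tau = (U, C, C', L, \eta)$ with $U \in \mathcal{U}$, with $C, C', L \in \mathcal{C}$ and with $\eta > 0$ rational, such that
\[
C, L \subset X, \qquad \infty \in C', \qquad C' \cap (C \cup K_U) = \emptyset.
\]
A discrete set $A$ \emph{meets} $\tau$ if some $u \in U$ satisfies
\[
d(ua, a) < \eta \ \text{ for } a \in A \cap C, \qquad ua \notin L \ \text{ for } a \in A \cap C'.
\]
We call $A$ \emph{sparse} if it meets every requirement.
\end{definition}

There are countably many requirements, and infinite subsets of sparse sets are sparse.

\begin{lemma}\label{key}
For each requirement $\tau$ and each $m \geq 1$ there is a compact set $M(\tau, m) \subset X$ such that every discrete set with at most $m$ points in $M(\tau, m)$ meets $\tau$.
\end{lemma}

\begin{proof}
Let $(x, y) \in C^m \times (C')^m$; here entries may be repeated, and the $y_j$ may be $\infty$. By Lemma \ref{moving}(2), some $u \in U$ fixes all $x_i$ and sends all $y_j$ into $\widehat X \setminus L$. For fixed $u$, the conditions
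\begin{equation}\label{opencond}
d(u x_i, x_i) < \eta, \qquad u y_j \notin L \qquad (1 \leq i, j \leq m)
\end{equation}
are open in $(x,y)$. Since $C^m \times (C')^m$ is compact, there are $u_1, \dots, u_s \in U$ such that each $(x,y)$ satisfies \eqref{opencond} for one of them. Put
\[
M = M(\tau, m) = C \cup u_1^{-1}(L) \cup \dots \cup u_s^{-1}(L).
\]
If $\#(A \cap M) \leq m$, choose $(x,y)$ such that the $x_i$ include $A \cap C$ and the $y_j$ include $A \cap C' \cap M$. Let $u_k$ satisfy \eqref{opencond}. The remaining points of $A \cap C'$ lie outside $M$, so $u_k$ sends them outside $L$ as well.
\end{proof}

\begin{proposition}\label{sparse}
Every injection between sparse sets extends to an element of $\Gamma$.
\end{proposition}

\begin{proof}
The image of such an injection is sparse. By Lemma \ref{backforth} it therefore suffices to show that each enumeration $a$ of a sparse set is regular in $\seq$ and has a dense orbit.

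Let $U \in \mathcal{U}$. Choose a compact neighbourhood $K^+$ of $K_U$, and $m \geq 1$ with $a_n \notin K^+$ for $n > m$. We first prove the following claim.
\begin{itemize}
\item[$(\dagger)$] Let $b \in \seq$ and $P \subset \Gamma$. Suppose that for each $m' \geq m$ some $w \in P$ satisfies $w a_n = b_n$ for all $n \leq m'$. Then $b \in \overline{P U a}$.
\end{itemize}
Given $\varepsilon > 0$, choose a compact $L_0 \subset X$ such that $\widehat X \setminus L_0$ has $\delta$-diameter less than $\varepsilon$. Choose $m' \geq m$ with $b_n \notin L_0$ for $n > m'$, and take the corresponding $w$. There is a requirement $(U, C, C', L, \eta)$ with
\[
\{a_1, \dots, a_{m'}\} \subset C, \qquad \{a_n : n > m'\} \subset C', \qquad w^{-1}(L_0) \subset L,
\]
and with $\eta$ as small as we please. Let $u \in U$ be the automorphism which it provides. For $n \leq m'$ we have $\delta(w u a_n, b_n) < \varepsilon$ if $\eta$ is small. For $n > m'$, both $w u a_n$ and $b_n$ lie outside $L_0$. Hence $\delta(wua, b) \leq \varepsilon$, which proves $(\dagger)$.

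Taking $P = \Gamma$, infinite transitivity shows that $\Gamma a$ is dense in $\seq$.

Now let $b$ be close to $a$. Then $b_n \notin K^+$ for $n > m$. By Lemma \ref{moving}(1) there is $v \in U$ with $v(K_U) \subset K^+$ and $v a_n = b_n$ for $n \leq m$. The sequence $v^{-1} b$ agrees with $a$ in the first $m$ terms, and all later terms of both sequences lie outside $K_U$. By Lemma \ref{moving}(2), claim $(\dagger)$ applies to $v^{-1} b$ with $P = U$. Thus $b \in \overline{U^3 a}$. Every neighbourhood of the identity contains some $U^3$, so $a$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-flex}, parts \textup{(a)--(d)}]
List the requirements as $\tau_1, \tau_2, \dots$, each of them infinitely often. Choose positive $r_m \nearrow \infty$ with
\[
M(\tau_m, 2m) \subset \{\rho \leq r_m\}.
\]
By Lemma \ref{key}, an infinite set with \eqref{threshold} is sparse, and so is its union with any finite set. By Proposition \ref{sparse}, sparse sets and their images under $\Gamma$ are $\Gamma$-tame. This proves (a).

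If $A = \{a_m\}$ is weakly $\Gamma$-tame, there is $\Phi \in \Gamma$ with $\rho(\Phi(a_m)) > r_m$ for all $m$. Then $\Phi(A)$ satisfies \eqref{threshold}. This gives (b), (c) and the first half of (d).

For the second half, let $D$ be a discrete set. We distribute its points among two sets $D_1, D_2$ in stages. Suppose that exactly the points of $D$ in a compact set $N$ have been distributed, and that there are at most $m$ of them. Let $\tau$ be a requirement and $i \in \{1,2\}$. Choose a compact $N' \supset N \cup M(\tau, m)$ containing a new point of $D$, and put all of $D \cap (N' \setminus N)$ into $D_{3-i}$. Then $D_i$ will have at most $m$ points in $M(\tau, m)$, whatever is done later. Let $(\tau, i)$ run through all pairs, and let the compact sets exhaust $X$. Both $D_1$ and $D_2$ are then infinite and sparse.
\end{proof}

\section{Oka property for tame complements}\label{sec-oka}

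By Forstneri\v{c}'s theorem \cite{For1}, a manifold is Oka if every holomorphic map into it from a neighbourhood of a compact convex set $Q \subset \CC^N$ is a uniform limit on $Q$ of entire maps.

Call a closed set $A \subset X$ \emph{negligible} if, for all compact convex sets $Q \subset Q' \subset \CC^N$, each holomorphic map from a neighbourhood of $Q$ to $X \setminus A$ is a uniform limit on $Q$ of holomorphic maps from neighbourhoods of $Q'$ to $X \setminus A$.

If $A$ is negligible, then $X \setminus A$ is Oka. Indeed, apply the definition along an exhaustion $Q = Q_1 \subset Q_2 \subset \cdots$ of $\CC^N$ to get maps $f_k$. Choose the errors such that, for each $k$, those from step $k$ on add up to less than $2^{-k}$ and less than $d(f_k(Q_k), A)$. The limit is an entire map into $X \setminus A$, as close to $f_1$ on $Q$ as we wish.

For manifolds with the density property, the next lemma follows from Kusakabe's work \cite{Kus}.

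\begin{lemma}\label{finiteoka}
Every finite set $E \subset X$ is negligible.
\end{lemma}

\begin{proof}
Let $f$ map a neighbourhood of $Q$ to $X \setminus E$. We may assume $0 \in Q$. By (F1) and compactness there is a finite-dimensional space $\mathcal{V} \subset \spn$ of fields that vanish on $E$ and span the tangent spaces along $f(Q)$. Cartan's Theorem~B gives a holomorphic map $(z,t) \mapsto \xi_{z,t} \in \mathcal{V}$ near the convex set $Q \times [0,1] \subset \CC^{N+1}$ with
\[
\xi_{z,t}(f(tz)) = \frac{\partial}{\partial t} f(tz).
\]
Approximate it on $Q \times [0,1]$ by a polynomial map $\tilde\xi \colon \CC^{N+1} \to \mathcal{V}$. For $z \in Q$, the trajectory of $\tilde\xi_{z,t}$ starting at $f(0)$ exists up to time one and ends close to $f(z)$. For every $z \in \CC^N$, the points of $E$ are stationary.

Express a basis of $\mathcal{V}$ in terms of complete fields and form the Euler products $\Psi_{k,z}$. They are automorphisms that depend holomorphically on $z \in \CC^N$. For large $k$, the point $\Psi_{k,z}(f(0))$ is uniformly close to $f(z)$ on $Q$. For $e \in E$ we have $\Psi_{k,z}(e) \to e$ locally uniformly in $z$.

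Take $\theta$ as in the proof of Lemma \ref{moving}(1), for the tuple $E$. For large $k$ there are holomorphic maps $w_k$ on a fixed neighbourhood of $Q'$, tending uniformly to $0$, with $\theta(w_k(z))(e) = \Psi_{k,z}(e)$ for all $e \in E$. The automorphism $\theta(w_k(z))^{-1} \circ \Psi_{k,z}$ fixes $E$ pointwise, so its value at $f(0)$ is not in $E$. As a function of $z$, this value is the desired approximation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-flex}, part \textup{(e)}]
By (c) it suffices to find one $\Gamma$-tame set which is negligible. For each rational polytope $Q \subset \CC^N$, $N \geq 1$, consider the holomorphic maps from neighbourhoods of $Q$ to $X$. Choose a countable family of them which is dense for uniform convergence on $Q$. List all quadruples $(Q_m, f_m, Q'_m, \varepsilon_m)$ in which $Q_m \subset Q_m'$ are rational polytopes, $f_m$ belongs to the family of $Q_m$, and $\varepsilon_m > 0$ is rational.

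Suppose that $a_1, \dots, a_{m-1}$ have been chosen. If $f_m(Q_m)$ avoids these points, Lemma \ref{finiteoka} gives a map $\tilde f_m$ near $Q_m'$ which avoids them and is $\varepsilon_m$-close to $f_m$ on $Q_m$. Choose a new point $a_m$ with $\rho(a_m) > r_m$, outside all the compact sets $\tilde f_j(Q'_j)$, $j \leq m$, constructed so far.

The set $A = \{a_m\}$ is $\Gamma$-tame by (a), and every $\tilde f_m(Q_m')$ avoids $A$. Let $f$ map a neighbourhood of $Q$ to $X \setminus A$, and let $Q' \supset Q$. After enlarging $Q$ and $Q'$, we may assume that both are rational polytopes. There is $m$ with $(Q_m, Q_m') = (Q, Q')$ such that $\varepsilon_m$ is as small as we like and $f_m$ is as close to $f$ as we like. In particular we can arrange that $f_m(Q)$ avoids $A$. Then $\tilde f_m$ is defined and approximates $f$. Hence $A$ is negligible.
\end{proof}

\section{Tame sets in Stein manifolds with the density property}\label{sec-dp}

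\begin{proof}[Proof of Theorem \ref{mainthm}]
We show that $\Gamma$ is flexible at infinity. This property passes to larger closed groups, so in the volume case we may take for $\Gamma$ the group preserving $\omega$.

The space $\spn$ is invariant under $\Gamma$. If $V$ is complete with flow $\varphi_t \in \Gamma$ and $W \in \spn$, then
\[
[V, W] = \lim_{t \to 0} \frac{\varphi_t^* W - W}{t} \in \overline{\spn}.
\]
Thus the closure $\overline{\spn}$ is a Lie algebra, as is well known. By hypothesis it contains all holomorphic vector fields, respectively all volume preserving ones.

Let $K'$ be the $\hol(X)$-convex hull of a compact set $K$. Let $E$ be finite, $p \notin K' \cup E$ and $v \in T_p X$. The compact set $K' \cup E \cup \{p\}$ is $\hol(X)$-convex. By the Oka--Weil theorem there are global holomorphic vector fields which are arbitrarily small on $K' \cup E$ and arbitrarily close to $v$ at $p$.

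In the volume case, let $n = \dim X$ and take a holomorphic $(n-2)$-form $\beta$ near $K' \cup E \cup \{p\}$ which vanishes near $K' \cup E$ and has $d\beta(p) = \iota_v \omega$. Approximate it near this set by a global form $\tilde\beta$. The field $\xi$ defined by $\iota_\xi \omega = d\tilde\beta$ is volume preserving and has the same properties as before.

In both cases we can approximate further by elements of $\spn$. For $K = \emptyset$ this shows that the evaluation maps in (F1) have dense image, so they are surjective. Using (F1), we then remove the errors on $E \cup \{p\}$ by adding a small element of a fixed finite-dimensional subspace of $\spn$. This gives (F2), and Theorem \ref{thm-flex} applies.
\end{proof}

\section{Rosay--Rudin spaces}\label{sec-RR}

Let $\Gamma_0 \subset \aut(X)$ be the normal subgroup generated by the flows of all complete holomorphic vector fields.

\begin{lemma}\label{span}
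Suppose that $\aut(X)$ is infinitely transitive, and let $V \neq 0$ be a complete holomorphic vector field. Then $\Gamma_0$ is infinitely transitive, and the fields $g^* V$, $g \in \Gamma_0$, span every tangent space.
\end{lemma}

\begin{proof}
Take $\varphi \in \Gamma_0$ with $\varphi \neq \id$. Since $\varphi$ moves an open set of points, there are $x_1, \dots, x_m$ such that the $2m$ points $x_i, \varphi(x_i)$ are distinct. Hence any $m$-tuple of distinct points is mapped to any tuple disjoint from it by a conjugate of $\varphi$. Any two tuples are disjoint from a third one, which proves the first claim.

The fields $g^* V$ span a $\Gamma_0$-invariant distribution, of constant positive rank by transitivity. Their flows lie in $\Gamma_0$, so the distribution is involutive and defines an invariant foliation. By $2$-transitivity there is only one leaf. Hence the rank is $\dim X$.
\end{proof}

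\begin{proof}[Proof of Theorem \ref{thm-RR}]
Assume that $X$ is $\ints$-convex and that $\aut(X)$ is infinitely transitive. The hull of a point is not all of $X$, so there is a non-constant first integral. This gives (RR4) and $\dim X \geq 2$. By $2$-transitivity, holomorphic functions separate points. Since $X$ is also holomorphically convex, it is Stein.

We claim that $\aut(X)$ satisfies (F2) with $K' = K^{\ints}$. Let $p \notin K^{\ints} \cup E$. There are a complete field $V \neq 0$ and a function $f$ with $Vf = 0$ and $|f(p)| > \max_K |f|$. Let $\lambda$ be a non-zero covector at $p$. By Lemma \ref{span} there are $g_1, g_2 \in \Gamma_0$ with
\[
\lambda(g_1^* V(p)) \neq 0, \qquad f(g_2 p) \notin f(g_2 E).
\]
Write $g_1$ and $g_2$ as products of time-one maps, and replace the times by $s$ and $t$, respectively. This gives a holomorphic family $g(s,t) = g_1(s) g_2(t)$ with $g(0,0) = \id$, $g(1,0) = g_1$ and $g(0,1) = g_2$. The entire functions
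\[
\lambda\bigl(g(s,t)^* V(p)\bigr) \qquad \text{and} \qquad \prod_{e \in E} \bigl( f(g(s,t) p) - f(g(s,t) e) \bigr)
\]
do not vanish identically. So both are non-zero at some $(s,t)$ arbitrarily close to $0$. For such a choice, $\tilde V = g(s,t)^* V$ and its first integral $\tilde f = f \circ g(s,t)$ satisfy
\[
\lambda(\tilde V(p)) \neq 0, \qquad \tilde f(p) \notin \tilde f(E), \qquad |\tilde f(p)| > \max_K |\tilde f|.
\]
The shears
\[
\Bigl( \frac{\tilde f}{\tilde f(p)} \Bigr)^{N} \prod_{e \in E} \frac{\tilde f - \tilde f(e)}{\tilde f(p) - \tilde f(e)} \cdot \tilde V
\]
equal $\tilde V(p)$ at $p$, vanish on $E$, and tend to zero on $K$ as $N \to \infty$. The vectors $v$ for which (F2) holds for every $\varepsilon$ form a linear subspace of $T_p X$. No $\lambda \neq 0$ annihilates it, so (F2) holds.

The same argument without $K$, using any non-constant first integral and $N = 0$, works at every point $p \notin E$ and proves (F1). Theorem \ref{thm-flex} now gives (a)--(e), and the family of tame sets satisfies (RR1)--(RR3).

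Conversely, let $X$ be an RR-space. We prove $m$-transitivity by induction on $m$. Given distinct points $x_1, \dots, x_m$, the induction hypothesis lets us move $x_2, \dots, x_m$ into $\{\rho > r_m\}$; for $m = 1$ there is nothing to move. The resulting points belong to an infinite set with \eqref{threshold}, hence to a member of $\mathcal{T}$. By (RR1), any two such tuples are equivalent.

By (RR4) there is a non-constant $f \in \ints(X)$. We may assume that it is unbounded, for otherwise we replace it by $1/(f - \zeta)$ with $\zeta$ a boundary point of the open set $f(X)$. By (RR3), $f$ is unbounded on some $B \in \mathcal{T}$. If a hull $K^{\ints}$ were not compact, it would contain some $A \in \mathcal{T}$, again by (RR3). By (RR1) there is an automorphism $\Phi$ with $\Phi(A) = B$. Then $f \circ \Phi \in \ints(X)$ is unbounded on $K^{\ints}$, which is absurd.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-RR}]
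Part (1) is immediate from Theorem \ref{mainthm}. Part (2) follows from (1) and \cite{KK, Var1}, since the proof of Corollary \ref{cor-shears}(2) provides (RR4).

The automorphism group of a smooth flexible affine variety of dimension at least two is infinitely transitive \cite[Theorem~0.1]{AFKKZ}. For (3) and (4) it thus suffices to find finitely many first integrals which define a proper map, because $X$ is then $\ints$-convex.

(3) Take locally nilpotent $V, W$ and regular $f, g$ as in the proof of Corollary \ref{cor-shears}(1). The functions $f$ and $g$ are algebraically independent. Let $F$ be the fraction field of $\ker V$; it is algebraic over $\CC(f)$. We have $\CC[X] \subset F[s]$, and $g$ is a non-constant polynomial in $s$. Hence each $h \in \CC[X]$ is integral over $F[g]$, and therefore over the integrally closed ring $\CC(f)[g]$. By symmetry, the coefficients of the minimal polynomial of $h$ over $\CC(f,g)$ lie in
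\[
\CC(f)[g] \cap \CC(g)[f] = \CC[f,g].
\]
So $(f,g) \colon X \to \CC^2$ is a finite morphism, and in particular proper.

(4) The ring $\CC[X]$ is a sum of irreducible $\slgrp_2(\CC)$-modules. Each of them is spanned by translates of a highest weight vector, and these translates are first integrals of unipotent subgroups. Hence the coordinates of a closed embedding of $X$ are linear combinations of finitely many first integrals.
\end{proof}

\section{Miscellanea}\label{sec-misc}

\begin{example}
Neither condition in Theorem \ref{thm-RR} can be dropped. The manifold $\CC^2 \setminus \{0\}$ has an infinitely transitive automorphism group and contains tame sets, but it is not $\ints$-convex. The manifold $\udisc \times \CC^2$ is $\ints$-convex and has a transitive automorphism group, which is not $2$-transitive since it preserves the fibration over $\udisc$.

The second manifold contains tame sets, and all its complete vector fields are tangent to the fibres by Liouville's theorem. So a Stein manifold with tame sets and a transitive automorphism group need not have the density property. This answers the question raised in \cite[Section~4]{AU2}.
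\end{example}

\begin{remark}
Concerning Winkelmann's first conjecture, we have shown that the density property implies the three axioms (RR1)--(RR3) on discrete sets. We do not know whether it implies the auxiliary axiom (RR4). The converse implication is not proved here. By Corollary \ref{cor-RR}(2) it would give the density property for $(\CC^*)^n$, $n \geq 2$, which to our knowledge is still an open problem.

By Theorem \ref{thm-RR}, the second conjecture is equivalent to the statement that smooth flexible affine varieties are $\ints$-convex. We have proved it for surfaces and in the presence of an $\slgrp_2(\CC)$-action. In the remaining cases we obtain tame sets from Corollary \ref{cor-shears}, but not (RR3).
\end{remark}

The last example shows why the argument for surfaces does not extend directly.

\begin{example}
Consider the smooth threefold $Y = \{p^2 y + x^2 q + x + p = 0\} \subset \CC^4$ and its divisor $D = \{x = p = 0\}$. The locally nilpotent derivations
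\[
V = p^2 \frac{\partial}{\partial x} - (2xq + 1) \frac{\partial}{\partial y}, \qquad W = x^2 \frac{\partial}{\partial p} - (2py + 1) \frac{\partial}{\partial q}
\]
are tangent to $Y$ and to $D$, so they act on the affine variety $X = Y \setminus D$. The fields $V, W, [V,W]$ are independent where $xp(x+p) \neq 0$, and the flows of $V$ and $W$ move every point of $X$ into this set. Hence these flows act transitively, and $X$ is flexible.

The $V$-orbits in $X$ are the fibres of the submersion $(p,q) \colon X \to \CC^2 \setminus \{0\}$. By Hartogs' theorem all first integrals of $V$ extend to $Y$, and likewise for $W$. Therefore the first integrals of all conjugates of $V$ and $W$, under the group generated by their shears, stay bounded along any sequence converging to a point of $D$. A proof of the second conjecture has to use further vector fields in such cases.
\end{example}

\begin{thebibliography}{AFK{\etalchar{+}}13}
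\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[AU19]{AU1} R.~B. Andrist and R.~Ugolini, \emph{A new notion of tameness}, J. Math. Anal. Appl. \textbf{472} (2019), 196--215; arXiv:1803.07862.

\bibitem[AU22]{AU2} R.~B. Andrist and R.~Ugolini, \emph{Tame sets in homogeneous spaces}, arXiv:2203.11350.

\bibitem[Are46]{Are} R.~Arens, \emph{Topologies for homeomorphism groups}, Amer. J. Math. \textbf{68} (1946), 593--610.

\bibitem[AFKKZ13]{AFKKZ} I.~Arzhantsev, H.~Flenner, S.~Kaliman, F.~Kutzschebauch and M.~Zaidenberg, \emph{Flexible varieties and automorphism groups}, Duke Math. J. \textbf{162} (2013), 767--823.

\bibitem[BMT17]{BMT} I.~Ben Yaacov, J.~Melleray and T.~Tsankov, \emph{Metrizable universal minimal flows of Polish groups have a comeagre orbit}, Geom. Funct. Anal. \textbf{27} (2017), 67--77.

\bibitem[Dvo26]{Dvo} A.~Dvorsky, \emph{Tame discrete sets on affine semisimple homogeneous spaces}, arXiv:2610.05479.

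\bibitem[Eff65]{Eff} E.~G. Effros, \emph{Transformation groups and $C^*$-algebras}, Ann. of Math. (2) \textbf{81} (1965), 38--55.

\bibitem[For06]{For1} F.~Forstneri\v{c}, \emph{Runge approximation on convex sets implies the Oka property}, Ann. of Math. (2) \textbf{163} (2006), 689--707.

\bibitem[For17]{For2} F.~Forstneri\v{c}, \emph{Stein manifolds and holomorphic mappings}, 2nd ed., Springer, 2017.

\bibitem[Fre17]{Fre} G.~Freudenburg, \emph{Algebraic theory of locally nilpotent derivations}, 2nd ed., Springer, 2017.

\bibitem[KK17]{KK} S.~Kaliman and F.~Kutzschebauch, \emph{Algebraic (volume) density property for affine homogeneous spaces}, Math. Ann. \textbf{367} (2017), 1311--1332.

\bibitem[Kus24]{Kus} Y.~Kusakabe, \emph{Oka properties of complements of holomorphically convex sets}, Ann. of Math. (2) \textbf{199} (2024), 899--917.

\bibitem[RR88]{RR} J.-P. Rosay and W.~Rudin, \emph{Holomorphic maps from $\CC^n$ to $\CC^n$}, Trans. Amer. Math. Soc. \textbf{310} (1988), 47--86.

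\bibitem[Var00]{Var2} D.~Varolin, \emph{The density property for complex manifolds and geometric structures II}, Internat. J. Math. \textbf{11} (2000), 837--847.

\bibitem[Var01]{Var1} D.~Varolin, \emph{The density property for complex manifolds and geometric structures}, J. Geom. Anal. \textbf{11} (2001), 135--160.

\bibitem[Win19a]{Win1} J.~Winkelmann, \emph{Tame discrete subsets in Stein manifolds}, J. Aust. Math. Soc. \textbf{107} (2019), 110--132.

\bibitem[Win19b]{Win2} J.~Winkelmann, \emph{Tame discrete sets in algebraic groups}, arXiv:1901.08952.

\bibitem[Win]{Win3} J.~Winkelmann, the paper introducing Rosay--Rudin spaces, reference [21] of \cite{Dvo}; quoted here after \cite{Dvo}.

\end{thebibliography}

\end{document}
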